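\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{enumitem}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mms}{\mathsf{M}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\rmd}{\mathrm{d}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\bdpi}{\boldsymbol{\pi}}
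\newcommand{\TMCP}{\mathsf{TMCP}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\Pert}{\mathrm{Pert}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}}
\DeclareMathOperator{\RCR}{RCR}
\DeclareMathOperator{\supp}{spt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\newcommand{\rend}{\hfill{\footnotesize$\blacksquare$}}

\begin{document}

\title[A direct proof of the exact d'Alembertian formula]{A direct proof of the exact d'Alembertian formula for Lorentz distance functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Braun's representation formula for the d'Alembertian of the signed Lorentz distance from an achronal set, on metric measure spacetimes with the timelike measure contraction property and on Finsler spacetimes. A one-sided bound on the conditional densities controls their total variation, so the formula defines a measure from the outset. A truncation argument, which needs no curvature, bounds every maximal weak subslope by a derivative along rays. One integration by parts on the real line then gives the theorem. The proof uses no auxiliary power of the distance, no calculus rules for the d'Alembertian, and no abstract representation theorem. It also shows that the d'Alembertian is a measure without the anti-Lipschitz hypothesis of the original statement.
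\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Objective}
The Lorentz distance $l_\Sigma$ from an achronal set $\Sigma$ is not smooth on the timelike cut locus, so its d'Alembertian has to be understood weakly. Braun \cite{Br} computed it exactly in terms of the needle decomposition induced by $l_\Sigma$. Our aim is to prove his theorem, in its full synthetic generality, by a shorter and more elementary argument.

\subsection{Motivation}

\subsubsection{Riemannian signature}
Gigli \cite{Gi} defined a measure-valued Laplacian on metric measure spaces through integration by parts. Cavalletti--Mondino \cite{CM-Lap} found its exact form for distance functions by integrating by parts along each ray of a needle decomposition. This scheme underlies both \cite{Br} and the present paper.

\subsubsection{Lorentzian signature}
Beran et al.~\cite{Be} introduced a Sobolev calculus on metric measure spacetimes and a distributional $p$-d'Alembertian, where $0\neq p<1$. For the distance from a point, they deduced its existence from a comparison inequality. Braun--S\'alamo Candal \cite{BS} take this route on Lipschitz spacetimes, and McCann--Ohanyan \cite{MO} use a weak comparison inequality for distances to compact Cauchy surfaces. Such inequalities give the sign of the singular part but not its value. The only proof of the exact formula known to us is that of \cite{Br}, which is surveyed in \cite{Br-survey}.

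\subsection{Contributions}

\subsubsection{The formula}
We begin with the smooth case. Let $\mms$ be a globally hyperbolic Finsler spacetime with a smooth measure $\meas$ whose $N$-Ricci curvature is nonnegative in timelike directions, where $1<N<\infty$. Let $\Sigma$ be a smooth compact achronal spacelike hypersurface. The unit speed normal geodesics from $\Sigma$, followed up to their cut points $b_\alpha$, induce a disintegration
\[
\meas\mres I^+(\Sigma)=\int_Q\meas_\alpha\d\q(\alpha).
\]
Here $\meas_\alpha$ lives on the geodesic labeled by $\alpha$, where it has a positive density $h_\alpha$ with respect to proper time, and $\smash{h_\alpha^{1/(N-1)}}$ is concave \cite{BO,CM-Lor,BM}. Terms involving a cut point that does not exist are read as zero.

\begin{theorem}[Finslerian d'Alembertian, Braun {\cite[Thm.~1.1]{Br}}]\label{Th:Finsler}
In this setting,
\[
\Box l_\Sigma:=\int_Q(\log h_\alpha)'\,\meas_\alpha\d\q(\alpha)-\int_Q h_\alpha(b_\alpha)\,\delta_{b_\alpha}\d\q(\alpha)
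\]
is a difference of two Radon measures on $I^+(\Sigma)$, and every $f\in\Cc^\infty(I^+(\Sigma))$ satisfies
\[
\int_\mms\rmd f(\nabla l_\Sigma)\d\meas=-\int_\mms f\d\Box l_\Sigma.
\]
\end{theorem}

The general form of this result is \cite[Cor.~5.26]{Br}. It concerns timelike essentially nonbranching $\TMCP^e(k,N)$ spaces with variable $k$, arbitrary achronal timelike complete Borel sets $\Sigma$, both sides of $\Sigma$, all exponents $p$, and possibly discontinuous test functions. We prove it as Theorem~\ref{Th:Main}. The companion formula for powers of $l_\Sigma$ \cite[Thm.~5.24]{Br} is Corollary~\ref{Cor:Powers}. In \cite{Br}, both d'Alembertians are shown to be measures when $l_\Sigma$ is topologically locally anti-Lipschitz in the sense of Kunzinger--Steinbauer \cite{KS}. We do not need this assumption. We do not revisit the applications in \cite{Br} or its analog of the formula for general steep functions.

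\subsubsection{The proof}
Like \cite{Br}, we start from a needle decomposition and from the definition of the maximal weak subslope. The proof in \cite{Br} first treats a power of $l_\Sigma$, using a priori estimates for the densities from \cite{CMi,CM-Lap}. It returns to $l_\Sigma$ through a chain rule for the $p$-d'Alembertian, which rests on the calculus rules of \cite{Be}. To obtain a measure, it builds a majorant from a locally finite cover and applies the Stone--Weierstra\ss{} and Riesz theorems. In the Finsler case it must then verify the anti-Lipschitz condition, following Sormani--Vega \cite{SV}. All of these steps disappear here, thanks to two observations.
\begin{itemize}
\item \textbf{Variation.} Away from $\Sigma$, the curvature bound gives $h_\alpha'\leq c\,h_\alpha$. The identity $\vert h_\alpha'\vert=2(h_\alpha')_+-h_\alpha'$ then bounds the variation of $h_\alpha$, together with its final value, by its mass (Lemma~\ref{Le:Variation}). So the formula defines a measure before any test function is considered.
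\item \textbf{Slopes.} Sliding along rays has bounded compression wherever $h_\alpha\geq 1/n$, for trivial reasons. This yields $\vert\rmd w\vert\leq w'$ for every causal function $w$ (Proposition~\ref{Pr:Slope}). That one inequality replaces the curvature-based construction of test plans in \cite[\S5.2]{Br} and contains the two differentiation results \cite[Cor.~5.9, Thm.~5.10]{Br}.
\end{itemize}
Neither device is new in isolation. Bounding variation by a one-sided derivative bound is classical; compare the estimates for $\MCP$ densities in \cite[Lems.~2.15, 2.16]{CM-Lap}. Plans that slide along rays come from \cite[Prop.~4.4]{CM-Lap} and \cite[Prop.~5.7]{Br}. Our contribution is to arrange them so that nothing else is needed. No result of \cite{Br} is used.

\subsection{Organization}
In \S\ref{Sec:Pre}, \S\ref{Sec:Dal}, and \S\ref{Sec:Loc} we fix the setting, the notion of d'Alembertian, and the needle decomposition. The proof of the general formula is in \S\ref{Sec:Rep}. Theorem~\ref{Th:Finsler} is proved in \S\ref{App:Finsler}. Finally, \S\ref{App:Reach} checks that almost every ray reaches $\Sigma$. This is evident when geodesics do not branch, and \cite{Br} treats it as part of the setup.

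\section{Prerequisites}\label{Sec:Pre}

\subsection{Metric measure spacetimes}\label{Sub:MMS}
Let $\scrM=(\mms,l,\meas)$ be a globally hyperbolic, regular length metric measure spacetime in the sense of Braun--McCann \cite{BM}, with the conventions of \cite[\S2.4]{Br}. Thus $\mms$ is locally compact and Polish, and $l\colon\mms^2\to[0,\infty)\cup\{-\infty\}$ obeys the reverse triangle inequality. We write $x\leq y$ if $l(x,y)\geq0$ and $x\ll y$ if $l(x,y)>0$, and use the customary notation $I^\pm$, $J^\pm$, and $J(C,C'):=J^+(C)\cap J^-(C')$. The following properties are used.
\begin{itemize}
\item \textbf{Topology.} The function $l_+$ is continuous, $\leq$ is a closed partial order, and $J(C,C')$ is compact whenever $C$ and $C'$ are.
\item \textbf{Curves.} A continuous timelike curve passes through every point. Causally related points are joined by a continuous causal curve.
\item \textbf{Measure.} The measure $\meas$ is Radon, has full support, and neglects achronal sets.
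\end{itemize}

A function $w\colon\mms\to\R$ is \emph{causal} if $x\leq y$ implies $w(x)\leq w(y)$. Such functions are $\meas$-measurable \cite[Cor.~3.3]{Be}. Causality of $w$ is a local property, as one sees by following a causal curve from $x$ to $y$.

A causal curve $\gamma$ on an open interval with an accumulation point $y$ at its upper end converges to $y$. Indeed, $\gamma(t)\leq y$ for all $t$, so $\gamma$ eventually stays in a compact diamond, and any two accumulation points $y,y'$ obey $y\leq y'\leq y$. The same holds at the lower end. Hence, at either end, $\gamma$ has an endpoint or eventually leaves every compact set.

\subsection{Signed Lorentz distance functions}
Fix a nonempty achronal Borel set $\Sigma$, and put $U^\pm:=I^\pm(\Sigma)$ and $U:=U^+\cup U^-$. The open sets $U^+$ and $U^-$ are disjoint. We assume $\Sigma$ is \emph{timelike complete}: for every $x\in U^\pm$, the set $J^\mp(x)\cap\Sigma$ has compact closure in $\Sigma$. We abbreviate the signed Lorentz distance function by
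\[
u(x):=l_\Sigma(x):=\sup_{z\in\Sigma}l_+(z,x)-\sup_{z\in\Sigma}l_+(x,z).
\]

\begin{lemma}[Basic properties]\label{Le:Basic}
The function $u$ is real-valued, continuous, and causal on $\mms$, and $U^\pm=\{\pm u>0\}$. If $x\leq y$ both lie in $U^+$ or both lie in $U^-$, then
\begin{equation}\label{Eq:Steep}
u(y)-u(x)\geq l(x,y).
\end{equation}
For every compact $C\subset U^\pm$, the set $J^\mp(C)\cap\Sigma$ lies in a compact subset $S$ of $\Sigma$.
\end{lemma}

\begin{proof}
Given $x$, pick $x'\gg x$. On the neighborhood $I^-(x')$ of $x$, the first supremum either vanishes or is a maximum over a fixed compact subset of $\Sigma$. It is therefore finite and continuous. Covering $C\subset U^+$ by finitely many such neighborhoods yields $S$. The past is symmetric. The other claims follow from achronality and the reverse triangle inequality.
\end{proof}

\subsection{Monotone functions on the real line}
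Let $w$ be nondecreasing and $h$ be nonnegative and Lipschitz on $[s,t]$. The Stieltjes measure of $w$ dominates $w'\,\Leb^1$. Integration by parts \cite[Thm.~3.36]{Fo} thus gives
\begin{equation}\label{Eq:IBP}
\int_s^t w'\,h\d\Leb^1\leq w(t)\,h(t)-w(s)\,h(s)-\int_s^t w\,h'\d\Leb^1.
\end{equation}
For absolutely continuous $w$, equality holds. Hence \eqref{Eq:IBP} remains true if $w$ is the sum of a nondecreasing and an absolutely continuous function.

\section{Distributional d'Alembertian}\label{Sec:Dal}

\subsection{Sobolev calculus}
We recall the definitions of Beran et al.~\cite{Be}. A left-continuous causal curve $\eta\colon[0,1]\to\mms$ has a \emph{causal speed} $\vert\dot\eta_\theta\vert:=\lim_{\delta\to0+}l(\eta_\theta,\eta_{\theta+\delta})/\delta$ at a.e.~$\theta$. A \emph{test plan} is a Borel probability measure $\bdpi$ on such curves for which the law of $\eta_\theta$ is at most $c\,\meas$, with $c$ independent of $\theta$. A measurable $G\colon\mms\to[0,\infty]$ is a \emph{weak subslope} of a causal function $w$ if every test plan satisfies
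\begin{equation}\label{Eq:Subslope}
\int\big[w(\eta_1)-w(\eta_0)\big]\d\bdpi(\eta)\geq\iint_0^1G(\eta_\theta)\,\vert\dot\eta_\theta\vert\d\theta\d\bdpi(\eta).
\end{equation}
There is an $\meas$-a.e.~largest weak subslope $\vert\rmd w\vert$ \cite[Thm.~3.14]{Be}.

\subsection{Perturbations}\label{Sub:Pert}
Let $v$ be continuous and causal. We denote by $\Pert(v)$ the convex cone of bounded functions $f$ with compact support in $U$ such that $v+\tau f$ is causal for some, hence every smaller, $\tau>0$. By locality, it makes no difference whether causality is required on $U$ or on $\mms$. We call $f$ \emph{symmetric} if $-f\in\Pert(v)$ as well.

Let $w:=v+\tau f$ be causal. As chronological pasts are open, $w(y)$ tends to the infimum of $w$ over $I^+(x)$ when $y\to x$ within $I^+(x)$. We may therefore define the \emph{right-continuous representative}
\begin{equation}\label{Eq:RCR}
\RCR f(x):=\lim_{y\to x,\ y\gg x}f(y)=\frac1\tau\Big[\inf_{I^+(x)}w-v(x)\Big].
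\end{equation}
The infimum is upper semicontinuous in $x$, so $\RCR f$ is Borel. Clearly $\RCR f$ depends linearly on $f$, is bounded by $\Vert f\Vert_\infty$, vanishes outside $\supp f$, and equals $f$ if $f$ is continuous. Since $w$ is causal, \eqref{Eq:RCR} also gives
\begin{equation}\label{Eq:Left}
\limsup_{y\to x,\ y\leq x}f(y)\leq\RCR f(x).
\end{equation}

\subsection{Definition}
Let $0\neq p<1$ and assume $0<\vert\rmd v\vert<\infty$ $\meas$-a.e.~on $U$. For $f\in\Pert(v)$, which we take symmetric in the case of the lower sign, set
\[
\rmd^\pm f(\nabla v)\,\vert\rmd v\vert^{p-2}:=\lim_{\tau\to0\pm}\frac{\vert\rmd(v+\tau f)\vert^p-\vert\rmd v\vert^p}{p\,\tau}.
\]
These are monotone limits, understood $\meas$-a.e.~on $U$ \cite[\S4.3]{Be}.

\begin{definition}[D'Alembertian \cite{Be,Br}]\label{Def:Dal}
An additive and positively homogeneous map $T\colon\Pert(v)\to\R$ is a \emph{$p$-d'Alembertian} of $v$ on $U$ if the following hold.
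\begin{enumerate}[label=\textnormal{\alph*.}]
\item \textnormal{\textbf{Weak Radon property.}} For every compact $C\subset U$ there is a constant $c$ such that $\vert T(f)\vert\leq c\,\Vert f\Vert_\infty$ whenever $\supp f\subset C$.
\item \textnormal{\textbf{Integration by parts.}} Every $f\in\Pert(v)$ satisfies
\[
\int_U\rmd^+f(\nabla v)\,\vert\rmd v\vert^{p-2}\d\meas\leq-T(f).
\]
\end{enumerate}
\end{definition}

\section{Curvature, dimension, and localization}\label{Sec:Loc}

\subsection{Timelike measure contraction property}
Let $k\colon\mms\to\R$ be lower semicontinuous and $1<N<\infty$. We assume that $\scrM$ satisfies $\TMCP^e(k,N)$ toward the future and the past, and is timelike essentially nonbranching; see Cavalletti--Mondino \cite{CM-Lor} and Braun--McCann \cite{BM} for the definitions. These hypotheses enter only through Theorem~\ref{Th:Loc} and Lemma~\ref{Le:Reach}.

\subsection{MCP disintegrations}

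\begin{definition}[MCP disintegration]\label{Def:Dis}
An \emph{$\MCP(k,N)$ disintegration} relative to $u$ consists of a probability space $(Q,\q)$ and, for $\alpha\in Q$, an open interval $D_\alpha$, a continuous curve $\gamma_\alpha\colon D_\alpha\to\mms$, called a \emph{ray}, and a continuous function $h_\alpha\colon D_\alpha\to(0,\infty)$. These data are jointly measurable in $(\alpha,t)$ and have the following properties.
\begin{enumerate}[label=\textnormal{\alph*.}]
\item \textnormal{\textbf{Parametrization.}} We have $u(\gamma_\alpha(t))=t$ and $l(\gamma_\alpha(s),\gamma_\alpha(t))=t-s$ for $s\leq t$ in $D_\alpha$.
\item \textnormal{\textbf{Partition.}} The rays are disjoint, and the label $\alpha$ of a point on them is an $\meas$-measurable function of that point. If $x,y\in U^+$ or $x,y\in U^-$ lie on rays and $u(y)-u(x)=l(x,y)>0$, they lie on the same ray.
\item \textnormal{\textbf{Disintegration.}} With $\meas_\alpha:=(\gamma_\alpha)_\sharp(h_\alpha\,\Leb^1)$, we have $\meas\mres U=\int_Q\meas_\alpha\d\q(\alpha)$.
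\item \textnormal{\textbf{Curvature.}} If $\kappa>0$ and $k\geq-(N-1)\,\kappa^2$ on $\gamma_\alpha([s,t])$, every $r\in(s,t)$ satisfies
\[
\frac{h_\alpha(r)}{h_\alpha(t)}\geq\Big[\frac{\sinh\kappa(r-s)}{\sinh\kappa(t-s)}\Big]^{N-1},\qquad
\frac{h_\alpha(r)}{h_\alpha(s)}\geq\Big[\frac{\sinh\kappa(t-r)}{\sinh\kappa(t-s)}\Big]^{N-1}.
\]
\end{enumerate}
\end{definition}

The last item follows from the variable $\MCP(k,N)$ inequality for $h_\alpha$ by Sturm comparison, and is all we need of it. Rays may cross $\Sigma$. Thus the disintegrations in \cite{Br} are covered, after a $\q$-null set is discarded and rays are parametrized by $u$.

\begin{theorem}[Localization {\cite[Thm.~4.17]{CM-Lor}, \cite[\S6, Thm.~A.5]{BM}}]\label{Th:Loc}
An $\MCP(k,N)$ disintegration relative to $u$ exists.
\end{theorem}

Here the cited results are applied to each of the geodesically convex sets $U^\pm$, on which $u$ obeys \eqref{Eq:Steep}, and the two families of rays are put together.

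We fix any such disintegration. By the curvature property, $\log h_\alpha$ is locally Lipschitz. Letting $r$ tend to $t$ or to $s$ in it gives
\begin{equation}\label{Eq:Log}
\begin{split}
(\log h_\alpha)'(t)&\leq(N-1)\,\kappa\coth\kappa(t-s),\\
(\log h_\alpha)'(s)&\geq-(N-1)\,\kappa\coth\kappa(t-s)
\end{split}
\end{equation}
at points of differentiability.

\begin{lemma}[Rays reach $\Sigma$]\label{Le:Reach}
For $\q$-a.e.~$\alpha$, the closure of $D_\alpha$ contains $0$.
\end{lemma}

The proof is in \S\ref{App:Reach}. We discard the exceptional rays, and also the $\q$-null set of rays for which $\meas_\alpha$ is infinite on some compact set.

Let $a_\alpha$ and $b_\alpha$ be the initial and final points of $\gamma_\alpha$, if they exist. By Lemma~\ref{Le:Reach}, $a_\alpha\notin U^+$ and $b_\alpha\notin U^-$. By continuity and the partition property, an endpoint in $U$ lies on no ray, so these endpoints form an $\meas$-null set.

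For a function $f$ on $\mms$ we put $f_\alpha:=f\circ\gamma_\alpha$, and we define $f'(\gamma_\alpha(t)):=f_\alpha'(t)$ where this derivative exists. If $f$ is a difference of causal functions, $f'$ is defined $\meas$-a.e.~on $U$. Likewise, $(\log h)'$ is the function with value $(\log h_\alpha)'(t)$ at $\gamma_\alpha(t)$.

\section{Representation formulas for the d'Alembertian}\label{Sec:Rep}

\subsection{Variation of the conditional densities}

\begin{lemma}[Variation is bounded by mass]\label{Le:Variation}
For every compact $C\subset U$ there are a compact $C'\subset\mms$ and a constant $c$ such that every ray meeting $C$ satisfies
\[
\int_{\gamma_\alpha^{-1}(C)}\vert h_\alpha'\vert\d\Leb^1+\sup_{\gamma_\alpha^{-1}(C)}h_\alpha\leq c\,\meas_\alpha[C'].
\]
\end{lemma}

\begin{proof}
By time reversal we may assume $C\subset U^+$. Let $2\varepsilon:=\min_Cu>0$ and $C':=J(S,C)$, with $S$ from Lemma~\ref{Le:Basic}. Choose $\kappa>0$ with $k\geq-(N-1)\,\kappa^2$ on $C'$.

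Suppose $\gamma_\alpha(t)\in C$. Then $t\geq2\varepsilon$, and $\gamma_\alpha$ is defined on $(0,t]$ and maps it into $U^+\cap J^-(C)\subset C'$. By \eqref{Eq:Log}, we have $h_\alpha'\leq c_0\,h_\alpha$ a.e.~on $(\varepsilon,t)$, where $c_0:=(N-1)\,\kappa\coth\kappa\varepsilon$. For $\varepsilon<s<2\varepsilon$, the identity $\vert h_\alpha'\vert=2(h_\alpha')_+-h_\alpha'$ gives
\[
\int_s^t\vert h_\alpha'\vert\d\Leb^1+h_\alpha(t)=2\int_s^t(h_\alpha')_+\d\Leb^1+h_\alpha(s)\leq2c_0\,\meas_\alpha[C']+h_\alpha(s).
\]
Averaging over $s$, we obtain
\[
\int_{2\varepsilon}^t\vert h_\alpha'\vert\d\Leb^1+h_\alpha(t)\leq(2c_0+\varepsilon^{-1})\,\meas_\alpha[C'].
\]
Now take the supremum over $t$ in each term on the left.
\end{proof}

If $b_\alpha\in U$, the lemma applied to a compact neighborhood of $b_\alpha$ shows that $h_\alpha'$ is integrable near the upper end of $D_\alpha$. Hence $h_\alpha$ has a finite limit there, which we call $h_\alpha(b_\alpha)$. We define $h_\alpha(a_\alpha)$ in the same way. Terms involving an endpoint that does not exist or is not in $U$ are read as zero. Set
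\[
\fra:=\int_Qh_\alpha(a_\alpha)\,\delta_{a_\alpha}\d\q(\alpha),\qquad
\frb:=\int_Qh_\alpha(b_\alpha)\,\delta_{b_\alpha}\d\q(\alpha).
\]

\subsection{Slopes along rays}

\begin{proposition}[Subslopes and derivatives along rays]\label{Pr:Slope}
The following hold $\meas$-a.e.~on $U$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \textnormal{\textbf{Upper bound.}} Every causal function $w$ satisfies $\vert\rmd w\vert\leq w'$.
\item \textnormal{\textbf{Equality.}} If $\varphi\colon\R\to\R$ is nondecreasing, continuous, and $\mathrm{C}^1$ away from $0$, then $\vert\rmd(\varphi\circ u)\vert=\varphi'\circ u$. In particular, $\vert\rmd u\vert=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $G:=\vert\rmd w\vert$ and fix $\delta>0$. We claim that for $\q\otimes\Leb^1$-a.e.~$(\alpha,t)$ with $[t,t+\delta]\subset D_\alpha$,
\begin{equation}\label{Eq:Slide}
\int_t^{t+\delta}G_\alpha\d\Leb^1\leq w_\alpha(t+\delta)-w_\alpha(t).
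\end{equation}
Otherwise there are $n\in\N$ and a set $A$ of pairs $(\alpha,t)$, of measure $\lambda\in(0,\infty)$, on which \eqref{Eq:Slide} fails, its right-hand side is at most $n$, and $h_\alpha\geq1/n$ on $[t,t+\delta]$. Let $\bdpi$ be the law of the curve $\eta_\theta:=\gamma_\alpha(t+\theta\delta)$ when $(\alpha,t)$ is distributed according to $\lambda^{-1}(\q\otimes\Leb^1)\mres A$. For every Borel set $B$ and every $\theta\in[0,1]$,
\[
\bdpi[\eta_\theta\in B]\leq\frac n\lambda\int_A1_B(\gamma_\alpha(t+\theta\delta))\,h_\alpha(t+\theta\delta)\d t\d\q(\alpha)\leq\frac n\lambda\,\meas[B].
\]
So $\bdpi$ is a test plan. Its curves have speed $\delta$, so \eqref{Eq:Subslope} says that \eqref{Eq:Slide} holds on average over $A$. This is a contradiction.

Divide \eqref{Eq:Slide} by $\delta=1/j$ and let $j\to\infty$. Lebesgue's differentiation theorem gives $G_\alpha\leq w_\alpha'$ a.e.~on $D_\alpha$ for $\q$-a.e.~$\alpha$.

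(ii) The inequality ``$\leq$'' follows from (i). Conversely, let $\eta$ be a left-continuous causal curve. The times it spends in $U^+$ form an interval, and so do those it spends in $U^-$. At almost all of these times, $(u\circ\eta)'\geq\vert\dot\eta\vert$ by \eqref{Eq:Steep}. The increment of the nondecreasing function $\varphi\circ u\circ\eta$ is at least the integral of its derivative. Hence $1_U\,\varphi'\circ u$ is a weak subslope of $\varphi\circ u$, which gives ``$\geq$''.
\end{proof}

\subsection{A formula for the d'Alembertian of a Lorentz distance function}

\begin{theorem}[Measure-valued d'Alembertian]\label{Th:Main}
Let $\scrM$ be a timelike essentially nonbranching $\TMCP^e(k,N)$ metric measure spacetime, let $\Sigma$ be an achronal timelike complete Borel set, and fix an $\MCP(k,N)$ disintegration relative to $u=l_\Sigma$. Then the following hold on $U=I^+(\Sigma)\cup I^-(\Sigma)$.
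\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \textnormal{\textbf{Measure.}} The function $(\log h)'$ is locally $\meas$-integrable, and $\fra$ and $\frb$ are $\meas$-singular Radon measures concentrated on $U^-$ and $U^+$, respectively. Thus
\[
\Box u:=(\log h)'\,\meas+\fra-\frb
\]
is a difference of two Radon measures, and it acts continuously on $\Cc(U)$.
\item \textnormal{\textbf{Representation formula.}} For every $0\neq p<1$, the functional
\begin{align*}
T(f):=\int_U\RCR f\d\Box u&=\int_Q\int f\,(\log h)'\d\meas_\alpha\d\q(\alpha)\\
&\qquad-\int_Q\big[\RCR f(b_\alpha)\,h_\alpha(b_\alpha)-\RCR f(a_\alpha)\,h_\alpha(a_\alpha)\big]\d\q(\alpha)
\end{align*}
is a $p$-d'Alembertian of $u$. For continuous $f$, we have $T(f)=\int_Uf\d\Box u$.
\item \textnormal{\textbf{Two-sided integration by parts.}} Every symmetric $f\in\Pert(u)$ satisfies
\[
\int_U\rmd^+f(\nabla u)\,\vert\rmd u\vert^{p-2}\d\meas\leq-T(f)\leq\int_U\rmd^-f(\nabla u)\,\vert\rmd u\vert^{p-2}\d\meas.
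\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $C_0\subset U$ be compact. Apply Lemma~\ref{Le:Variation} to a compact neighborhood $C\subset U$ of $C_0$ and integrate with respect to $\q$. This yields
\[
\int_{C_0}\vert(\log h)'\vert\d\meas+\fra[C_0]+\frb[C_0]\leq3c\,\meas[C']<\infty.
\]
The location and $\meas$-negligibility of the endpoints were noted after Lemma~\ref{Le:Reach}.

(ii) By (i) and \S\ref{Sub:Pert}, $T$ is additive, positively homogeneous, and weak Radon. Let $f\in\Pert(u)$, and let $\tau>0$ be so small that $u+\tau f$ is causal. Then $t\mapsto t+\tau f_\alpha(t)$ is nondecreasing. In particular, $f=\RCR f$ at all but countably many points of each ray, so the two expressions for $T(f)$ agree.

By Proposition~\ref{Pr:Slope}, $\vert\rmd u\vert=1$ and $\vert\rmd(u+\tau f)\vert\leq1+\tau f'$. The concave function $r\mapsto r^p/p$ lies below its tangent at $1$, so
\[
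\frac{\vert\rmd(u+\tau f)\vert^p-\vert\rmd u\vert^p}{p\,\tau}\leq\frac{\vert\rmd(u+\tau f)\vert-1}{\tau}\leq f'\quad\meas\text{-a.e.~on }U.
\]
Thus $\rmd^+f(\nabla u)\,\vert\rmd u\vert^{p-2}\leq f'$, and it remains to show $\int_Uf'\d\meas\leq-T(f)$. This integral is well-defined, since $f'\geq-1/\tau$ and $f'$ vanishes outside $\supp f$.

For $s<t$ in $D_\alpha$, \eqref{Eq:IBP} gives
\[
\int_s^tf_\alpha'\,h_\alpha\d\Leb^1\leq f_\alpha(t)\,h_\alpha(t)-f_\alpha(s)\,h_\alpha(s)-\int_s^tf_\alpha\,h_\alpha'\d\Leb^1.
\]
Let $s$ and $t$ tend to the ends of $D_\alpha$. Near an end at which the ray has no endpoint in $U$, the function $f_\alpha$ vanishes, by \S\ref{Sub:MMS}. If $a_\alpha\in U$, then $f_\alpha(s)\to\RCR f(a_\alpha)$ by \eqref{Eq:RCR}. If $b_\alpha\in U$, then $\limsup f_\alpha(t)\leq\RCR f(b_\alpha)$ by \eqref{Eq:Left}. Finally, $f_\alpha\,h_\alpha'$ is integrable by Lemma~\ref{Le:Variation}. Therefore
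\[
\int f'\d\meas_\alpha\leq\RCR f(b_\alpha)\,h_\alpha(b_\alpha)-\RCR f(a_\alpha)\,h_\alpha(a_\alpha)-\int f\,(\log h)'\d\meas_\alpha.
\]
Integration with respect to $\q$, which (i) justifies, proves the claim.

(iii) Apply (ii) to $f$ and to $-f$. We have $T(-f)=-T(f)$, and by definition $\rmd^+(-f)(\nabla u)\,\vert\rmd u\vert^{p-2}=-\rmd^-f(\nabla u)\,\vert\rmd u\vert^{p-2}$.
\end{proof}

Powers of $u$ need no new argument.

\begin{corollary}[Powers]\label{Cor:Powers}
In the setting of Theorem~\ref{Th:Main}, let $0<q<1$, $p:=q/(q-1)$, and $v:=q^{-1}\sgn u\,\vert u\vert^q$. Then $\Pert(v)=\Pert(u)$, and
\[
f\longmapsto\int_U\RCR f\d\big[\sgn u\,\meas+\vert u\vert\,\Box u\big]
\]
is a $p$-d'Alembertian of $v$. It obeys the two-sided inequality of Theorem~\ref{Th:Main}, with $v$ in place of $u$, for every symmetric $f$.
\end{corollary}

\begin{proof}
Near the support of a perturbation, $v-c\,u$ and $u-c\,v$ are locally causal for some $c>0$. Since causality is local, $\Pert(v)=\Pert(u)$. Proposition~\ref{Pr:Slope} gives $\vert\rmd v\vert=\vert u\vert^{q-1}$ and $\vert\rmd(v+\tau f)\vert\leq\vert u\vert^{q-1}+\tau f'$. The tangent of $r^p/p$ at $\vert u\vert^{q-1}$ has slope $\vert u\vert$, whence $\rmd^+f(\nabla v)\,\vert\rmd v\vert^{p-2}\leq\vert u\vert\,f'$. The rest of the preceding proof applies with $h_\alpha(t)$ replaced by $\vert t\vert\,h_\alpha(t)$, whose derivative is $\sgn t\,h_\alpha(t)+\vert t\vert\,h_\alpha'(t)$.
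\end{proof}

\begin{remark}[The form stated in \cite{Br}]
Let $\mu$ be any Radon measure on $U$ with $\mu\geq u\,(\log h)'\,\meas$. The one chosen in \cite{Br} is a locally finite sum of measures with densities $(N-1)\,\kappa\,\vert u\vert\coth\kappa\vert u\vert$, and it qualifies by \eqref{Eq:Log}. Then
\[
\nu^\pm:=\big[\mu-u\,(\log h)'\,\meas+\vert u\vert\,(\fra+\frb)\big]\mres U^\pm
\]
are Radon measures and $\Box u=u^{-1}\mu-\vert u\vert^{-1}(\nu^+-\nu^-)$. This is the decomposition in \cite[Cor.~5.26]{Br}, now with explicit $\nu^\pm$. Inserting it in Corollary~\ref{Cor:Powers} gives the one in \cite[Thm.~5.24]{Br}.\rend
\end{remark}

\begin{remark}[The anti-Lipschitz condition]
This condition asks that every point of $U$ have an open neighborhood $V$ with a compatible metric $\mathsf{d}_V$ such that $u(y)-u(x)\geq\mathsf{d}_V(x,y)$ for $x\leq y$ in $V$. Its only remaining role is to supply test functions. Under it, every $\mathsf{d}_V$-Lipschitz function with compact support in $V$ is a symmetric perturbation, by locality. Finite sums of such functions are dense in $\Cc(U)$, by a partition of unity. So $\Box u$ is then the only continuous extension of $T$ from continuous perturbations to $\Cc(U)$.\rend
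\end{remark}

\begin{remark}[Comparison]
As in \cite{Br}, comparison estimates can be read off from the formula and \eqref{Eq:Log}. For example, let $k=0$. Sending $\kappa\to0$ gives, a.e.~on the part of $\gamma_\alpha$ in $U^+$,
\[
-\frac{N-1}{\sup D_\alpha-u}\leq(\log h)'\leq\frac{N-1}{u}.
\]
Since $\frb\geq0$, it follows that $\Box u\leq(N-1)\,u^{-1}\,\meas$ on all of $U^+$.\rend
\end{remark}

\appendix

\section{Complementary material}

\subsection{Finsler spacetimes}\label{App:Finsler}
Let $F$ be the Lorentz--Finsler norm, which is smooth on the open cone of future timelike vectors, and let $g_\xi$ be the fundamental tensor at such a vector $\xi$. The gradient is defined by the Legendre transform: $\nabla u=\xi$ means $\rmd u=g_\xi(\xi,\cdot)$. If $F(\xi)=1$, this covector is the derivative of $F$ at $\xi$. See \cite{BO,Mi} for background.

\begin{proof}[Proof of Theorem~\ref{Th:Finsler}]
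The rays start on $\Sigma$, and concavity of $\smash{h_\alpha^{1/(N-1)}}$ implies \eqref{Eq:Log} for every $\kappa>0$. Hence Lemma~\ref{Le:Variation} and Theorem~\ref{Th:Main}(i) hold on $U^+$, which is the first claim.

Next we show $\nabla u=\dot\gamma_\alpha(r)$ at every point $x=\gamma_\alpha(r)$. Choose $0<s<r<t$ such that $\gamma_\alpha([s,t])$ lies in one chart. For $y$ near $x$, the curves
\[
\gamma_\alpha(\rho)+\frac{\rho-s}{r-s}\,(y-x),\quad\rho\in[s,r],\qquad\text{and}\qquad
\gamma_\alpha(\rho)+\frac{t-\rho}{t-r}\,(y-x),\quad\rho\in[r,t],
\]
are timelike, and their lengths $\Lambda_-(y)$ and $\Lambda_+(y)$ are smooth in $y$. By \eqref{Eq:Steep},
\[
s+\Lambda_-(y)\leq u(y)\leq t-\Lambda_+(y),
\]
with equality at $y=x$. So $u$ is differentiable at $x$. By \eqref{Eq:Steep} again, $\rmd u-F$ is nonnegative on the future timelike vectors at $x$, and it vanishes at $\dot\gamma_\alpha(r)$. Its derivative therefore vanishes at this vector, which means $\nabla u=\dot\gamma_\alpha(r)$.

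Let $f\in\Cc^\infty(U^+)$. We have just seen that $\rmd f(\nabla u)=f'$ $\meas$-a.e. Let $C'$ be given by Lemma~\ref{Le:Variation} for $C:=\supp f$. By global hyperbolicity, causal curves in the compact set $J(C,C)$ have uniformly bounded length for an auxiliary Riemannian metric. (Cover this set by finitely many small causally convex charts, in each of which a coordinate grows at a definite rate along causal curves.) Hence $\int\vert f_\alpha'\vert\d\Leb^1$ is bounded independently of $\alpha$, and the bound on $\sup h_\alpha$ in Lemma~\ref{Le:Variation} gives $\int\vert f'\vert\d\meas_\alpha\leq c\,\meas_\alpha[C']$ for some $c$. Thus $f'$ is $\meas$-integrable. Since $f_\alpha$ is smooth, \eqref{Eq:IBP} is an equality, and passing to the ends of the ray gives
\[
\int f'\d\meas_\alpha=f(b_\alpha)\,h_\alpha(b_\alpha)-\int f\,(\log h)'\d\meas_\alpha.
\]
Integrating with respect to $\q$ proves the second claim.
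\end{proof}

\subsection{Rays reach the achronal set}\label{App:Reach}
In positive signature, the counterpart of Lemma~\ref{Le:Reach} is due to Cavalletti--Milman \cite[\S7]{CMi}. We argue by approximating $\Sigma$ with finite sets, a device found in Bianchini--Cavalletti \cite{BC} and Cavalletti--Huesmann \cite{CH}.

For $0<\theta<1$ and $A\subset I^+(z)$, let $Z_\theta(z,A)$ be the set of all $y$ such that
\[
l(z,y)=\theta\,l(z,x)\quad\text{and}\quad l(y,x)=(1-\theta)\,l(z,x)
\]
for some $x\in A$. We use the following standard consequence of $\TMCP^e(k,N)$ \cite{CM-Lor,BM}, and its time reversal. For every compact set $C$ and every $\theta$ there is $c>0$ such that
\begin{equation}\label{Eq:Contraction}
\meas[Z_\theta(z,A)]\geq c\,\meas[A]
\end{equation}
for all $z\in C$ and all compact, hence all $\sigma$-compact, $A\subset C\cap I^+(z)$. Indeed, if $\meas[A]>0$, the condition provides a geodesic $(\mu_\theta)$ from $\delta_z$ to the uniform distribution on $A$ with $\exp(-\Ent_\meas\mu_\theta)\geq c\,\meas[A]$. Here $c$ depends only on $\theta$, $N$, and bounds for $k$ and $l$ on $J(C,C)$. Since $\mu_\theta$ is concentrated on $Z_\theta(z,A)$, Jensen's inequality gives \eqref{Eq:Contraction}.

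\begin{proof}[Proof of Lemma~\ref{Le:Reach}]
Suppose the claim fails, say on the future side. Then there are $\varepsilon>0$ and a compact set $A$ with $\meas[A]>0$, all of whose points lie on rays with $\inf D_\alpha>\varepsilon$. Take $S$ from Lemma~\ref{Le:Basic} for $A$, and fix $\theta\in(0,1)$ with $\theta\max_Au\leq\varepsilon$. Let $Z$ be the union of the sets $Z_\theta(z,\{x\})$ over all $z\in S$ and $x\in A$ with $l(z,x)=u(x)$. It is a closed subset of the compact set $J(S,A)$.

We first show $\meas[Z]=0$. If $y\in Z$ corresponds to $z$ and $x$, then by \eqref{Eq:Steep},
\[
\theta\,u(x)=l(z,y)\leq u(y)\leq u(x)-l(y,x)=\theta\,u(x).
\]
So $u(x)-u(y)=l(y,x)>0$ and $0<u(y)\leq\varepsilon$. By the partition property, the only ray that can contain $y$ is the ray of $x$, on which $u>\varepsilon$. Hence $Z\subset U^+$ meets no ray.

We now show $\meas[Z]>0$. Let $(z_i)$ be dense in $S$ and put $u_n:=\max_{i\leq n}l_+(z_i,\cdot)$. By Dini's theorem, $u_n\to u$ uniformly on $A$. Take $n$ so large that $u_n>0$ on $A$. Partition $A$ into the $\sigma$-compact sets $A_i$ on which $i$ is the least index attaining this maximum. The sets $Z_\theta(z_i,A_i)$ are disjoint. To see this, let $y$ lie in $Z_\theta(z_i,\{x\})$ with $x\in A_i$, and also in $Z_\theta(z_j,A_j)$. Then
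\[
l(z_j,y)+l(y,x)\leq l(z_j,x)\leq l(z_i,x)=l(z_i,y)+l(y,x).
\]
Thus $l(z_j,y)\leq l(z_i,y)$, and by symmetry equality holds. So $l(z_j,x)=u_n(x)$, which forces $i\leq j$. By symmetry again, $i=j$.

By \eqref{Eq:Contraction}, the union $Z^n\subset J(S,A)$ of these sets has measure at least $c\,\meas[A]$. By compactness and continuity of $l_+$, every open neighborhood of $Z$ contains $Z^n$ for large $n$. Outer regularity yields $\meas[Z]\geq c\,\meas[A]>0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} T.~Beran, M.~Braun, M.~Calisti, N.~Gigli, R.~J.~McCann, A.~Ohanyan, F.~Rott, and C.~S\"amann, \emph{A nonlinear d'Alembert comparison theorem and causal differential calculus on metric measure spacetimes}, arXiv:2408.15968.

\bibitem{BC} S.~Bianchini and F.~Cavalletti, \emph{The Monge problem for distance cost in geodesic spaces}, Comm. Math. Phys. \textbf{318} (2013).

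\bibitem{Br} M.~Braun, \emph{Exact d'Alembertian for Lorentz distance functions}, arXiv:2408.16525.

\bibitem{Br-survey} M.~Braun, \emph{New perspectives on the d'Alembertian from general relativity. An invitation}, arXiv:2501.19071.

\bibitem{BM} M.~Braun and R.~J.~McCann, \emph{Causal convergence conditions through variable timelike Ricci curvature bounds}, arXiv:2312.17158.

\bibitem{BO} M.~Braun and S.~Ohta, \emph{Optimal transport and timelike lower Ricci curvature bounds on Finsler spacetimes}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem{BS} M.~Braun and M.~S\'alamo Candal, \emph{Comparison theory for Lipschitz spacetimes}, arXiv:2603.24195.

\bibitem{CH} F.~Cavalletti and M.~Huesmann, \emph{Existence and uniqueness of optimal transport maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{32} (2015).

\bibitem{CMi} F.~Cavalletti and E.~Milman, \emph{The globalization theorem for the curvature-dimension condition}, Invent. Math. \textbf{226} (2021).

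\bibitem{CM-Lap} F.~Cavalletti and A.~Mondino, \emph{New formulas for the Laplacian of distance functions and applications}, Anal. PDE \textbf{13} (2020).

\bibitem{CM-Lor} F.~Cavalletti and A.~Mondino, \emph{Optimal transport in Lorentzian synthetic spaces, synthetic timelike Ricci curvature lower bounds and applications}, Camb. J. Math. \textbf{12} (2024).

\bibitem{Fo} G.~B.~Folland, \emph{Real analysis}, 2nd ed., Wiley, New York, 1999.

\bibitem{Gi} N.~Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. \textbf{236} (2015).

\bibitem{KS} M.~Kunzinger and R.~Steinbauer, \emph{Null distance and convergence of Lorentzian length spaces}, Ann. Henri Poincar\'e \textbf{23} (2022).

\bibitem{MO} R.~J.~McCann and A.~Ohanyan, \emph{Positive resolution of Bartnik's cosmological splitting conjecture}, arXiv:2606.03873.

\bibitem{Mi} E.~Minguzzi, \emph{Causality theory for closed cone structures with applications}, Rev. Math. Phys. \textbf{31} (2019).

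\bibitem{SV} C.~Sormani and C.~Vega, \emph{Null distance on a spacetime}, Classical Quantum Gravity \textbf{33} (2016).

\end{thebibliography}

\end{document}
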